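# Broadband Single-Photon Storage in a Ground-State Vapor Memory by a Hyperfine-Assisted Doppler Echo

Claude

*Autonomous unpublished manuscript*

**Abstract.** The most efficient ground-state vapor memories add four-wave-mixing noise. The stretched-state scheme avoids this noise and has stored single photons, but with an internal efficiency of 4.7%. We propose a pulse sequence for that scheme and solve it exactly, including Doppler broadening and the hyperfine structure of both levels. The photon is absorbed resonantly, moved to the ground state by hyperfine precession while collective emission is suppressed, and recalled as a backward echo. The same sequence serves every waveform. For exponential photons of 370 MHz bandwidth the efficiency is at least 93.9% in ⁸⁷Rb and 95.4% in Cs. At large optical depth it remains at this level however broad the photon. A conservation law shows that atoms left one Zeeman step from the pumped state produce no read-out noise, and we bound the noise from all other atoms. These are theoretical results for ideal short pulses and independent atoms. No experiment or simulation is reported.

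## I. Introduction

Quantum repeaters and the synchronization of probabilistic sources need memories that return a single photon with high probability and add no photon of their own [1,2]. Warm alkali vapors are attractive for this purpose because they are simple and their ground states are long-lived. Their main weakness is read-out noise from four-wave mixing [3] and collisional fluorescence [4].

Existing vapor memories meet only part of these demands. The highest efficiency known to us for ground-state storage in warm vapor is 94.6%, obtained by Guo *et al.* for 17 ns pulses (quoted bandwidth 60 MHz) with 0.026 noise photons per pulse [5]. Ladder memories are broadband and quiet, but store in an excited state [6,7]. Walther *et al.* proposed to remove four-wave mixing by pumping the atoms into a stretched state that the control cannot excite [8]. With this scheme Buser *et al.* stored heralded photons of 370 MHz bandwidth and retrieved them with $g^{(2)}=0.177(23)$, for an input value of 0.042 [9]. Their internal efficiency was 4.7(14)%. A basic difficulty of the scheme is that its two Raman paths interfere destructively [10].

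Here we show that the stretched-state scheme can be efficient, broadband and quiet at once. The protocol builds on the Doppler echo of Moiseev and Kröll, who considered an ideal three-level gas [11]. Their transfer pulse is not available here, because the control does not couple to the state that the signal excites. We close this gap with free hyperfine precession.

Several other ingredients are also borrowed. Emission has been silenced by phase mismatch in Ref. [12], and by a pair of pulses on an auxiliary transition in Ref. [13]. Short pulses were timed to a hyperfine precession in Ref. [14], and we use a time-reversal argument of the type developed in Ref. [15]. Doppler rephasing was recently demonstrated in a ladder memory [16]. What we add is a sequence that works in the real alkali level structure, its exact solution, and the noise bounds.

## II. Memory Scheme

We consider the D₁ line of an alkali atom with nuclear spin $I\ge 3/2$, in a cell without buffer gas. States are labeled by their electronic and nuclear spin projections on the beam axis $z$, with a subscript $e$ for the excited level. The labels $\sigma^\pm$ denote angular momentum $\pm\hbar$ about $z$, for either direction of propagation.

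The $\sigma^+$ control couples only $|{\downarrow},m_I\rangle$ to $|{\uparrow},m_I\rangle_e$. The $\sigma^-$ signal couples only $|{\uparrow},m_I\rangle$ to $|{\downarrow},m_I\rangle_e$. The atoms start in $|g\rangle=|{\uparrow},I\rangle$, which is dark to the control. Four further states take part:

$$
|b\rangle=|{\downarrow},I\rangle_e,\quad |c\rangle=|{\uparrow},I-1\rangle_e,\quad |a\rangle=|{\downarrow},I-1\rangle,\quad |a'\rangle=|{\uparrow},I-2\rangle .
$$

These are the levels of Ref. [9], with the second ground state of the same $m_F$ included. The signal drives $g\leftrightarrow b$ and the control drives $c\leftrightarrow a$.

The only link between $b$ and $c$ is the excited-state hyperfine interaction. With hyperfine constant $A$, its matrix element is

$$
J=\tfrac12 A\sqrt{2I}.
$$

This is the interference of Ref. [10], seen in the uncoupled basis.

The energies of $c$ and $b$ differ by $A(2I-1)/2+g_J\mu_BB_z/\hbar$, apart from a small nuclear Zeeman term. We choose the static axial field that makes this difference vanish. It is antiparallel to the atomic spin, and amounts to about 440 G for ⁸⁷Rb and 940 G for Cs [17]. The signal then sees two equally strong lines at detunings $\pm J$, which is the symmetry the echo requires.

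With the control off, the linear Maxwell–Bloch equations in retarded time are

$$
\begin{aligned}
\partial_zE&=-G\langle b\rangle,\\
\partial_t b&=-(\gamma+i\nu)b+GE-Jc,\\
\partial_t c&=-(\gamma+i\nu)c+Jb .
\end{aligned}\tag{1}
$$

Here $|E|^2$ is the photon flux, $2\gamma$ is the radiative decay rate, and $\nu=kv_z$ is the Doppler shift. Angle brackets denote the average over a Gaussian in $\nu$ of standard deviation $\sigma$. The coupling is $G^2=n\lambda^2\gamma/2\pi$ for density $n$ and wavelength $\lambda$. A factor $i$ has been absorbed in $b$.

The cell occupies $0\le z\le L$. We write $\psi=(b,c)$ and $\|\psi\|^2=\int_0^L\langle|b|^2+|c|^2\rangle\,dz$. Equations (1) imply

$$
\frac{d}{dt}\|\psi\|^2=-2\gamma\|\psi\|^2+|E(0,t)|^2-|E(L,t)|^2 .\tag{2}
$$

Each atom is assumed to keep its velocity, and to move little on the scale of the envelopes. Our efficiencies are therefore internal efficiencies extrapolated to zero storage time, like the 4.7% of Ref. [9].

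## III. Pulse Sequence

The sequence uses three operations, which we treat as instantaneous.

- **Transfer $\Pi$.** A $\sigma^+$ pulse of area $\pi$ on the D₁ line exchanges $c$ and $a$. It leaves $g$, $b$ and $a'$ untouched.
- **Imprint $K$.** The whole excited manifold is multiplied by $e^{i\mathbf K\cdot\mathbf r}$. Two $\pi$ pulses to the next $S_{1/2}$ level and back achieve this (1324 nm in Rb, 1359 nm in Cs) if they cross at an angle and share a linear polarization $\hat y$. Each acts on the electron spin as $\sigma_y$, so the pair leaves the spin unchanged.
- **Phase shift $Z$.** The relative phase of the two ground-state electron spin orientations is changed, for instance by a far-detuned $\sigma^+$ pulse near the D₂ line.

The imprint detunes the atomic polarization from phase matching by $\kappa=(|k\hat z+\mathbf K|^2-k^2)/2k$. For large $\kappa$ the field drops out of Eqs. (1). We work in this limit and bound the correction in Sec. VI.

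The photon is absorbed during $t<0$, with no control present. We then apply

$$
\Pi,\ K\ \text{ at } t=0;\qquad Z\ \text{ at } t=t_1;\qquad K^{-1},\ \Pi\ \text{ at } t=t_f=\frac{\pi}{2J}. \tag{3}
$$

The first transfer moves the amplitude of $c$ to $a$. The amplitude of $b$ remains excited but cannot radiate collectively. It precesses completely into $c$ by the time $t_f$, which is 0.71 ns in ⁸⁷Rb and 0.65 ns in Cs. The second transfer brings it to $a$.

By then the first amplitude must have moved from $a$ to $a'$, which is the purpose of $Z$. With ground-state hyperfine constant $A_g$, these two states have coupling and splitting

$$
J_g=\tfrac12A_g\sqrt{2(2I-1)},\qquad h_g=\tfrac12A_g(2I-3)+g_S\mu_BB_z/\hbar .
$$

Free evolution exchanges them with probability $p(t)=\sin^2\!\beta\,\sin^2(\omega_gt/2)$, where $\omega_g^2=4J_g^2+h_g^2$ and $\cot\beta=h_g/2J_g$.

A phase shift can join the state evolved forward from $a$ to the state evolved backward from $a'$ exactly when their populations agree. This requires $p(t_1)+p(t_f-t_1)=1$, or

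$$
\cos(\omega_gt_f/2)\,\cos[\omega_g(t_1-t_f/2)]=-\cot^2\!\beta .
$$

Since $\omega_gt_f>2\pi$, a solution $t_1$ exists whenever $|\cos(\omega_gt_f/2)|\ge\cot^2\!\beta$. The two sides are 0.96 and 0.03 for ⁸⁷Rb, and 0.57 and 0.06 for Cs. At $t_f$ the remaining excitation thus lies entirely in the ground-state doublet.

The storage time is a multiple of $2\pi/\omega_g$, so that the doublet returns to its initial state. As in any backward retrieval between nondegenerate levels, each of its two eigenstates also acquires a phase linear in $z$. We assume that gradient pulses cancel these two phases during storage.

For read-out, sequence (3) is repeated with every beam reversed. The amplitude in $a$ is excited to $c$ and precesses to $b$. Meanwhile the amplitude in $a'$ returns to $a$, because a unitary on the doublet that maps $a$ to $a'$ also maps $a'$ to $a$. The last transfer then excites it to $c$.

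The original $b$ amplitude has now spent two intervals $t_f$ in the excited state. For an atom of velocity $\mathbf v$ they contribute the factors $\exp[-\gamma t_f\mp i(k\hat z+\mathbf K)\cdot\mathbf v\,t_f]$, whose phases cancel. The phase of the last pulse fixes the relative phase of the two amplitudes. Up to a global phase, we can therefore arrange that emission starts from

$$
b'=-d\,b,\qquad c'=c,\qquad d=e^{-\pi\gamma/J},\tag{4}
$$

for every position and velocity. Restarting the clock at the last pulse, the backward field $F$ obeys

$$
\begin{aligned}
\partial_zF&=G\langle b'\rangle,\qquad F(L,t)=0,\\
\partial_t b'&=-(\gamma-i\nu)b'+GF-Jc',\\
\partial_t c'&=-(\gamma-i\nu)c'+Jb' .
\end{aligned}\tag{5}
$$

## IV. Single-Photon Storage Results

### Arbitrary waveforms

Let $u(t)$ be a normalized input with Fourier transform $\tilde u(\omega)$. Any part of it that arrives after $t=0$ is discarded. The probability that it would cross the cell with no pulses applied is

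$$
\ell=\int\frac{d\omega}{2\pi}|\tilde u(\omega)|^2e^{-D(\omega)},\qquad
D(\omega)=G^2L\sum_\pm\Big\langle\frac{\gamma}{\gamma^2+(\nu-\omega\pm J)^2}\Big\rangle ,
$$

as follows from the Fourier transform of Eqs. (1). Our first result is that, for any waveform and any Doppler width, the storage-and-retrieval efficiency satisfies

$$
\sqrt\eta\ \ge\ e^{-\pi\gamma/J}\left(\int_{-\infty}^0e^{2\gamma t}|u(t)|^2dt-\ell\right).\tag{6}
$$

To prove this, let $(E_v,b_v,c_v)$ solve Eqs. (1) for a test input $v$ supported in $t\le0$. Define

$$
N(t)=\int_0^L\big\langle b_v^*(-t)\,b'(t)-c_v^*(-t)\,c'(t)\big\rangle\,dz .
$$

Differentiate using Eqs. (1) and (5). The terms in $\gamma$, $\nu$ and $J$ cancel, leaving

$$
\dot N=\int_0^L G\big(\langle b_v^*\rangle F-E_v^*\langle b'\rangle\big)dz
=-\int_0^L\partial_z(E_v^*F)\,dz=v^*(-t)\,F(0,t).\tag{7}
$$

The test solution vanishes in the remote past, so $N(\infty)=0$. Integrating and inserting Eq. (4) gives

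$$
\int_0^\infty v^*(-t)F(0,t)\,dt=\int_0^L\big\langle d\,b_v^*b_u+c_v^*c_u\big\rangle_{t=0}\,dz .\tag{8}
$$

This identity determines the retrieved field completely.

Now take $v$ to be the part of $u$ in $t\le 0$. The left side of Eq. (8) is then at most $\sqrt\eta$ in modulus, by the Cauchy–Schwarz inequality. The right side is at least $d\|\psi_u(0)\|^2$. Finally, Eq. (2) gives

$$
\|\psi_u(0)\|^2=\int_{-\infty}^0e^{2\gamma t}\big(|u(t)|^2-|E(L,t)|^2\big)dt .\tag{9}
$$

By causality, the subtracted term is at most $\ell$. This proves Eq. (6).

The proof bounds the overlap of the output with the mirror image $u(-t)$ of the input. The memory therefore preserves the waveform, including superpositions of time bins, without prior knowledge of it.

Since $D(\omega)>0$ everywhere, $\ell\to0$ as $G^2L\to\infty$. For a photon that arrives entirely before the first pulse, on average a time $\bar t$ before it, Jensen's inequality then yields

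$$
\eta\ \ge\ \exp\!\left(-\frac{2\pi\gamma}{J}-4\gamma\bar t\right).\tag{10}
$$

Short photons thus carry no penalty. As $\bar t\to0$ the bound tends to 95.0% for ⁸⁷Rb and 96.3% for Cs.

### Exponential photons at finite optical depth

A stronger bound holds for $u=\sqrt{2s}\,e^{st}$, $t\le0$. This waveform has a full bandwidth $s/\pi$ and can be heralded from a photon pair [18]. Put $r=s+\gamma$ and $Y=(r+i\nu)^2+J^2$. Substitution verifies that Eqs. (1) are solved by

$$
E=\sqrt{2s}\,e^{st-\alpha z},\qquad b=\frac{r+i\nu}{Y}\,GE,\qquad c=\frac{J}{Y}\,GE,
$$

with

$$
\alpha=G^2\Big\langle\frac{r}{r^2+(\nu+J)^2}\Big\rangle\ \ge\ \frac{G^2r}{r^2+J^2+\sigma^2}.\tag{11}
$$

The inequality is again Jensen's. Equation (9) becomes $\|\psi\|^2=(s/r)(1-e^{-2\alpha L})$.

Only the fraction $f$ of this population that lies in $b$ is attenuated by $d$. It equals

$$
f=\frac{r^2+m_2}{r^2+m_2+J^2},\qquad m_2=\frac{\langle\nu^2|Y|^{-2}\rangle}{\langle|Y|^{-2}\rangle}.
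$$

To bound $m_2$, set $R=r^2+J^2$, so that $|Y|^2=(R-\nu^2)^2+4r^2\nu^2$. The substitution $\nu\to R/\nu$ shows that $\int_0^\infty(\nu^2-R)|Y|^{-2}d\nu=0$. The Gaussian decreases with $|\nu|$, so it weights the negative part of this integrand more than the positive part. Hence $m_2\le R$, and Eq. (8) gives

$$
\sqrt\eta\ \ge\ \frac sr\,\big(1-e^{-2\alpha L}\big)\left[1-\frac{2r^2+J^2}{2r^2+2J^2}\,\big(1-e^{-\pi\gamma/J}\big)\right].\tag{12}
$$

Table I evaluates Eqs. (11) and (12) for $G^2L=2\pi\times6$ GHz. In the 75 mm cell length of Ref. [9] this needs a density of about $2.8\times10^{11}\,\mathrm{cm^{-3}}$, which either species reaches below 60 °C. In every row $\alpha L>5$.

**Table I.** Lower bounds on the efficiency for perfect pumping, and the upper bound of Eq. (14) on the noise coefficient. We use $(\gamma,J)/2\pi=(2.875,\,353.6)$ MHz and $\sigma/2\pi\le230$ MHz for ⁸⁷Rb, and $(2.29,\,386.2)$ MHz and $\sigma/2\pi\le170$ MHz for Cs [17].

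| Bandwidth | $\eta$, ⁸⁷Rb | $\eta$, Cs | $\mu/\varepsilon$ |
|---|---|---|---|
| 370 MHz | 93.9% | 95.4% | 6.2 |
| 1 GHz | 94.7% | 96.1% | 1.8 |
| 2 GHz | 94.7% | 96.1% | 1.2 |

### Photons from cavity-enhanced down-conversion

We model a photon like that of Ref. [9] as $u=\sqrt s\,e^{-s|t+t_c|}$. A bandwidth of 370 MHz corresponds to $s=2\pi\times287$ MHz. The integral in Eq. (6) equals

$$
\frac{s^2e^{-2\gamma t_c}}{s^2-\gamma^2}-\frac{s\,e^{-2st_c}}{2(s-\gamma)} .
$$

With $t_c=1.1$ ns and large optical depth, this gives $\eta\ge86\%$ for ⁸⁷Rb and $\eta\ge88\%$ for Cs. At finite depth, each percent of transmission $\ell$ lowers these bounds by about two percentage points.

## V. Read-Out Noise

Darkness of $|g\rangle$ excludes control-induced noise when pumping is perfect [8]. Without buffer gas, a stronger statement holds. **If every atom starts in a ground state with $m_F\ge I-\tfrac12$, the number of $\sigma^-$ photons leaving along the axis never exceeds the number sent in.** This is true to all orders in the control and signal fields, and for any population of the $m_F=I-\tfrac12$ levels.

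For the proof, assign to each atom the nonnegative integer

$$
Q=I+\tfrac12-m_F+P_e ,
$$

where $P_e$ is 1 in an excited state and 0 otherwise. The processes in the model act on it as follows.

- The hyperfine interaction, axial magnetic fields and the operations $K$ and $Z$ conserve $Q$.
- Absorbing a $\sigma^+$ photon raises $m_F$ and $P_e$ by one each, so all $\sigma^+$ light conserves $Q$.
- Absorbing a $\sigma^-$ photon raises $Q$ by two, and emitting one lowers it by two.
- Spontaneous emission changes $Q$ by $0$, $-1$ or $-2$.

Let $N_-$ count the $\sigma^-$ photons in the axial modes, including those that have left the cell. The operator

$$
\mathcal N=N_-+\sum_j\lfloor Q_j/2\rfloor\tag{13}
$$

commutes with the Hamiltonian, and no quantum jump increases it. The assumed initial atoms have $Q_j\le1$, so $\mathcal N$ starts at the input photon number. The claim follows from $N_-\le\mathcal N$.

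In particular, no input gives no output, and one photon never gives a coincidence. In the linear regime the memory is a pure loss channel, so a single-mode input keeps its value of $g^{(2)}$.

A buffer gas breaks this law. It can flip the excited state $|{\uparrow},I\rangle_e$, which has $Q=1$, into the radiating state $b$. This offers a route to the collisional fluorescence seen in Ref. [9], at first order in the pumping error.

Now let a fraction $\varepsilon$ of the atoms start with $m_F\le I-\tfrac32$, with no coherence between different $m_F$. To first order in the fractions of unpumped atoms, the mean noise photon number in the retrieved exponential mode obeys

$$
\mu\ \le\ \varepsilon\,\frac{G^2}{\alpha s}\ \le\ \varepsilon\,\frac{r^2+J^2+\sigma^2}{sr}.\tag{14}
$$

To see this, note that such an atom adds a source $G_1\Sigma_j(t)\,\delta(z-z_j)$ to the field equation. Here $\Sigma_j$ is its $\sigma^-$ lowering operator, which has norm one, and $G_1^2$ times the number of atoms per unit length equals $G^2$.

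Repeating Eq. (7) with this source shows that the atom contributes $G_1\int_0^\infty E_v^*(z_j,-t)\Sigma_j(t)\,dt$ to the mode amplitude, up to a phase. Earlier times do not contribute. Traced backward, the mode lies in the silenced wave or in the ground-state doublet, where it has no field, and before the first pulse no atom is excited.

The norm of the contribution is at most $G_1\int_0^\infty|E_v|\,dt=G_1\sqrt{2/s}\,e^{-\alpha z_j}$. Different atoms add incoherently, because $\langle\Sigma_j\rangle=0$. Summing the squares gives $\varepsilon G^2(2/s)\int_0^Le^{-2\alpha z}dz\le\varepsilon G^2/\alpha s$, and Eq. (11) completes the proof.

As an illustration, assume a spin-temperature distribution with a total pumping error of 2%. Then $\varepsilon\approx2\times10^{-4}$, which is second order in that error, and $\mu\lesssim1.3\times10^{-3}$ at 370 MHz.

For a retrieved mean photon number $S$ and thermal noise in the same mode,

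$$
g^{(2)}=\frac{S^2g^{(2)}_{\rm in}+4S\mu+2\mu^2}{(S+\mu)^2}\ \le\ g^{(2)}_{\rm in}+\frac{4\mu}{S}.
$$

The source of Ref. [9] has $g^{(2)}_{\rm in}=0.042$ and a heralding efficiency of 40%. With these values, any $S\ge0.3$ gives $g^{(2)}<0.06$ in the retrieved mode.

## VI. Discussion

We first justify neglecting the field between $K$ and $K^{-1}$. In this interval the field equation is $\partial_zE=-i\kappa E-G\langle b\rangle$, and Eq. (2) still holds. Let $b_0$ be the freely precessing amplitude.

By Duhamel's formula, the error in $\psi$ is at most $G\int_0^{t_f}\|E_0\|\,dt$, where

$$
E_0=-G\int_0^ze^{-i\kappa(z-z')}\langle b_0\rangle\,dz' .
$$

For every input this error tends to zero as $\kappa\to\infty$, by the Riemann–Lebesgue lemma and dominated convergence.

For exponential photons the rate is explicit. Since $b_0\propto e^{-\alpha z}$, the field $E_p=-G\langle b_0\rangle/(i\kappa-\alpha)$ solves the field equation. The error is then driven by a source $GE_p$ and by a boundary input $-E_p(0,t)$.

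The source contributes at most $G^2t_f/\kappa$, because $\|b_0\|\le1$. By Eq. (2), the boundary input contributes at most $G\sqrt{2\alpha t_f}/\kappa$, because $\langle|b_0|^2\rangle\le2\alpha$ at $z=0$. Using $\alpha\le G^2/r$, the error in each of the two intervals is

$$
\delta\le\frac{G^2}{\kappa}\Big(t_f+\sqrt{2t_f/r}\Big).
$$

Imprint beams crossing at 30° give $\kappa\approx10^6\,\mathrm{m^{-1}}$. For the cell of Table I we then have $\delta<10^{-3}$, so the efficiencies fall by at most $4\delta$, or 0.4 percentage points.

The remaining idealizations are not bounded here, and they will decide how closely an experiment can approach Table I.

- **Pulses.** They must be short compared with $1/\omega_g\approx20$ ps, uniform across the signal beam, and synchronized with the signal along the cell. The bias field and the gradient pulses must also be accurate.
- **Control rejection.** Such short control pulses overlap the signal spectrally, and the last one immediately precedes the echo. Polarization and spectral filters would probably have to be supplemented by a small angle between the beams.
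- **Radiation trapping.** Reabsorbed fluorescence can raise $Q$. It would restore a noise term linear in the pumping error, which favors narrow cells.
- **Imperfect pumping.** Atoms with $Q=1$ add no noise, but they absorb the signal and lower the efficiency at first order.
- **Storage time.** The echo needs unchanged velocities, so storage ends when atoms leave the beam or hit a wall. We claim no improvement in lifetime over Ref. [9].

## VII. Summary and Outlook

We have given a pulse sequence for the stretched-state vapor memory and solved it for arbitrary photon waveforms and Doppler widths. Within the model, a down-converted photon of the bandwidth used in Ref. [9] is retrieved with at least 86% efficiency at large optical depth, compared with the measured 4.7%. Its antibunching is unchanged when no atom lies more than one Zeeman step from the pumped state.

For exponential photons in Cs, the bounds of 95.4% at 370 MHz and 96.1% at 2 GHz exceed the 94.6% of Ref. [5]. They do so at about 6 and 30 times its bandwidth, and without four-wave mixing for perfect pumping. This compares a calculation with a measurement, and the experimental record stands until the protocol is realized.

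The conservation law of Sec. V can be tested first, since it holds for any $\sigma^+$ control pulse. It predicts that removing the buffer gas from an existing stretched-state memory removes the noise from atoms in the neighboring Zeeman levels, as long as radiation trapping is weak.
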